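\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Attractors and Steady-States of Poisson-Nernst-Planck Systems\\ in Narrow Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Poisson-Nernst-Planck (PNP) system in a three-dimensional channel whose radius $\e$ tends to zero. Liu and Wang proved the upper semi-continuity of its attractors for two types of ions without permanent charge. We prove it for any number of ion species, with arbitrary valences, diffusion constants and bounded permanent charge. We then ask whether the attractors actually converge. For two types of ions, no permanent charge and large Debye number, they do: at any voltage, the attractor is a single, globally exponentially stable steady-state, and it converges at the optimal rate $\e$. The condition on the Debye number cannot be dropped. The shape of an uncharged channel can produce arbitrarily many steady-states, and lower semi-continuity can fail for channels whose rescaled profiles converge in $C^\infty$.
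\end{abstract}

\section{Introduction}

The flow of $N$ types of ions through a membrane channel is commonly modeled by the Poisson-Nernst-Planck (PNP) system
\begin{equation}\label{pnp}
-\Delta\Phi=\lambda(\rho+Q),\qquad \rho=\sum_{i=1}^Nz_ic_i,\qquad
\partial_tc_i=D_i\nabla\cdot(\nabla c_i+z_ic_i\nabla\Phi).
\end{equation}
The $i$-th species has concentration $c_i\ge0$, valence $z_i\in\mathbb R$ and diffusion constant $D_i>0$. The function $\Phi$ is the electric potential, $Q$ is the permanent charge, and $\lambda>0$ is the Debye number. The concentrations and the potential are prescribed at the two ends of the channel. The system is therefore held away from thermal equilibrium, and its free energy need not decrease.

Using the thin domain approach of \cite{HR}, Liu and Wang \cite{LW} derived a one-dimensional limit of \eqref{pnp}. For $N=2$, $z_1z_2<0$ and $Q=0$, they showed that the global attractors are upper semi-continuous as the channel shrinks. They also showed that, for large $\lambda$, the limiting system has a steady-state that is unique near a singular orbit. Their attractor theory depends on an invariant region (see \cite{GG}) which, as they point out, is not available for three or more species.

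Later work has similar restrictions. For general Dirichlet data in three dimensions, Constantin, Ignatova and Lee proved global regularity for valences $\pm1$ when $N=2$ or all the $D_i$ are equal \cite{CIL1}, and found an absorbing ball for $N=2$ \cite{CIL2}. A three-species model with different boundary conditions is treated in \cite{JN}. Global stability is known for equilibrium data (see \cite{GG}, and \cite{Ab} for a rate independent of $\lambda$), for weak currents \cite{CIL2,Lee}, and for identical electroneutral concentrations at the two ends \cite{LW}. Uniqueness for special boundary data is proved in \cite{PJ}. The examples of multiple steady-states known to us use a permanent charge \cite{Al,EL,Ru} or steric effects \cite{LE}.

In this work we replace the invariant region by a functional that is dissipative for every $N$, and thereby extend the attractor theorem of \cite{LW} to the general system \eqref{pnp}. In the setting of \cite{LW} with large $\lambda$, we strengthen local uniqueness to global exponential stability, with no smallness of the voltage or the currents, and upper semi-continuity to convergence at a sharp rate. Finally, we show by examples that uniqueness and convergence both fail in general.

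Section 2 contains the setting and the results. Section 3 treats the attractors for $N$ species, and Section 4 the case of large Debye number. The examples are constructed in Section 5.

\section{Setting of the problem and main results}

\subsection{The channel, its limit and the attractors}

Let $\varrho^2=Y^2+Z^2$ and
\[\Omega_\e=\{(X,Y,Z):0<X<1,\ \varrho<g(X,\e)\},\qquad g(X,\e)=\e g_\e(X).\]
We assume that $g_\e\in C^3[0,1]$ for $\e>0$, that $0<g_0\in C^2[0,1]$, and that
\begin{equation}\label{G}
g_\e'(0)=g_\e'(1)=0,\qquad \|g_\e\|_{C^2}+\e\|g_\e\|_{C^3}\le C,\qquad
\omega_\e:=\e+\|g_\e-g_0\|_{C^1}\to0.
\end{equation}
The channels of \cite{LW}, where $g$ is $C^3$ in $(X,\e)$, satisfy \eqref{G} with $\omega_\e=O(\e)$. Let $Q=Q(X)\in L^\infty(0,1)$. The boundary conditions are
\begin{equation}\label{bc}
(\Phi,c_i)|_{X=0}=(\phi_0,l_i),\qquad(\Phi,c_i)|_{X=1}=(0,r_i),\qquad
\partial_{\bf n}\Phi=\partial_{\bf n}c_i=0\ \text{ on }\{\varrho=g\},
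\end{equation}
with constants $\phi_0\in\mathbb R$ and $l_i,r_i>0$. With $h=g_0^2$, the limiting system is
\begin{equation}\label{lim}
-(h\Phi_x)_x=\lambda h(\rho+Q),\qquad h\,\partial_tc_i=D_i\big(h(\partial_xc_i+z_ic_i\Phi_x)\big)_x,
\end{equation}
with the same end values. We regard it as the case $\e=0$ of \eqref{pnp}, with $\Omega_0=(0,1)$ and $\nabla\cdot F=h^{-1}(hF)'$.

Integrals and norms on $\Omega_\e$ refer to the measure $dX\,dY\,dZ/(\pi\e^2)$, or to $h\,dx$ if $\e=0$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The resulting $H^1$ norm is equivalent, uniformly in $\e$, to the $X_\e$ norm of \cite{LW}. Functions on $(0,1)$ are also viewed as functions on $\Omega_\e$.

By a solution we mean a nonnegative solution with $L^\infty$ initial data that is bounded on compact subintervals of its interval of existence. It is \emph{global} if it exists for $t\ge0$, and \emph{complete} if it exists for all $t\in\mathbb R$. Set
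\[\cA_\e=\{c(0):\ c\text{ is a bounded complete solution on }\Omega_\e\}.\]
In the setting of \cite{LW} this is the attractor studied there (see Lemma \ref{box}).

\begin{thm}\label{T1}
Let $N$, $z_i$, $D_i$, $Q$, $\lambda$ and the boundary data be arbitrary. There are $\e_1,R_0,C>0$ such that the following hold for $0\le\e\le\e_1$.

(i) Every solution with $\|c(0)\|\le\e^{-1/4}$ (every solution, if $\e=0$) is global. Any solution, of whatever size, that exists up to the time $T=C(1+\|c(0)\|)$ is global and satisfies $\|c(t)\|_\infty\le R_0$ for $t\ge T$.

(ii) The set $\cA_\e$ is nonempty, invariant and compact in $H^1$. It attracts all global solutions in $H^1$, uniformly for data bounded in $L^2$.

(iii) $\sup_{w\in\cA_\e}{\rm dist}_{H^1}(w,\cA_0)\to0$ as $\e\to0$.
\end{thm}

\subsection{Steady-states and continuity of the attractors}

The remaining results concern the system of \cite{LW}, that is,
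\begin{equation}\label{two}
N=2,\qquad z_1=\alpha>0,\qquad z_2=-\beta<0,\qquad Q=0.
\end{equation}

\begin{thm}\label{T2}
Assume \eqref{two}, and fix the channel, $D_1,D_2$ and any boundary data. There are $\lambda_0,\e_2,\gamma>0$ such that, for all $\lambda\ge\lambda_0$ and $0\le\e\le\e_2$, there is exactly one steady-state $c^\e$. Every solution is global and satisfies $\|c(t)-c^\e\|=O(e^{-\gamma t})$. Moreover, $\cA_\e=\{c^\e\}$ and
\[\|c^\e-c^0\|_{H^1}\le C_\lambda\,\omega_\e .\]
If $g_0'\,(c_i^0)'\not\equiv0$ for some $i$, then $\liminf_{\e\to0}\e^{-1}\|c^\e-c^0\|_{H^1}>0$.
\end{thm}

For the channels of \cite{LW} the rate is thus $O(\e)$, and this order cannot be improved. Note that $\e_2$ and $\gamma$ do not depend on $\lambda$.

\begin{thm}\label{T3}
Assume \eqref{two}, and let $\alpha,\beta,D_1,D_2,\lambda>0$ and $\nu\in\mathbb N$ be given. There are a profile $g_0\in C^\infty$, constant near the ends, and boundary data with $\phi_0>0$, $\alpha l_1=\beta l_2$ and $\alpha r_1=\beta r_2$, for which \eqref{lim} has at least $\nu$ nondegenerate steady-states. For any channel \eqref{G} with this limit profile, \eqref{pnp}--\eqref{bc} has at least $\nu$ steady-states for all small $\e$.
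\end{thm}

\begin{thm}\label{T4}
Assume \eqref{two}, and let $\alpha,\beta,D_1,D_2,\lambda>0$ be given. There are boundary data, a channel \eqref{G} with $g_\e\to g_0$ in $C^\infty$, and $w\in\cA_0$ such that
\[\limsup_{\e\to0}\ {\rm dist}_{L^2}(w,\cA_\e)>0.\]
\end{thm}

\begin{rem}
Two points are not settled here. First, outside the case \eqref{two}, we do not exclude blow-up before the time $T$ for data larger than $\e^{-1/4}$. This belongs to the open problem of global regularity in three dimensions \cite{CIL1}. Second, Theorem \ref{T4} gives no rate for $g_\e\to g_0$. It shows that Theorem \ref{T1}(iii) cannot be improved to continuity in the class \eqref{G}, but we do not claim that the example is $C^3$ in $\e$ at $\e=0$.
\end{rem}

\section{Upper semi-continuity for any number of species}

Throughout, $\e\le\e_0$, where $\e_0$ depends only on the channel. The letters $C$ and $\kappa$ denote positive constants that are independent of $\e$ and may change from line to line.

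\subsection{Boundary conditions and linear estimates}

Let $V$ be the space of $H^1$ functions vanishing at $X=0,1$, and let $A=-\Delta$ be the self-adjoint operator with form domain $V$. Denote by $Mv$ the mean of $v$ over cross-sections. With $g'=\partial_Xg$, put
\[\chi=X+\frac{g'}{2g(1+g'^2)}(\varrho^2-g^2),\]
and $\chi=x$ if $\e=0$. On the wall $\chi_\varrho=g'\chi_X$, that is, $\partial_{\bf n}\chi=0$. By \eqref{G}, $|\chi-X|\le C\e^2X(1-X)$ and $|\nabla\chi|+|\Delta\chi|\le C$. Hence
\[\Gamma_0=\phi_0(1-\chi),\qquad\Gamma_i=l_i+(r_i-l_i)\chi\ge\min(l_i,r_i)\]
satisfy \eqref{bc}.

\begin{lem}\label{lin}
(a) For $v\in V$, we have $\|v\|_6\le C\|\nabla v\|$, $\|v-Mv\|\le C\e\|\nabla v\|$ and
\begin{equation}\label{cubic}
\|v\|_3^3\le C\|v\|_1^{5/3}\|\nabla v\|^{4/3}+C\e^{3/2}\|v\|\,\|\nabla v\|^2 .
\end{equation}
(b) For $0<t\le1$,
\[\|e^{-tA}f\|_\infty\le Ct^{-3/4}\|f\|,\quad \|\nabla e^{-tA}f\|_\infty\le Ct^{-1/2}\|f\|_\infty,\quad\|A^{-1}f\|_{W^{1,\infty}}\le C\|f\|_\infty.\]
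(c) For $F\in H^1(0,1)$ and $v\in V$,
\[\Big|\int_{\Omega_\e}\big(h^{-1}(hF)'v+Fv_X\big)\Big|\le C\omega_\e\|F\|\,\|\nabla v\|.\]
\end{lem}

\begin{proof}
(a) Differentiating the mean gives
\begin{equation}\label{mean}
(Mv)'-M(v_X)=\frac{g'}gM(Yv_Y+Zv_Z)=O(\e)M|\nabla v|.
\end{equation}
Thus $\|(Mv)'\|\le C\|\nabla v\|$, and the one-dimensional Gagliardo-Nirenberg inequality yields $\|Mv\|_\infty\le C\|v\|_1^{1/3}\|\nabla v\|^{2/3}$. Cut $\Omega_\e$ into cells of length comparable to $\e$. After dilation by $1/\e$, they are uniformly bi-Lipschitz to a fixed cylinder. The function $v^\perp=v-Mv$ has mean zero on each cell. Summing the Sobolev-Poincar\'e inequalities of the cells, we get $\|v^\perp\|\le C\e\|\nabla v\|$ and $\|v^\perp\|_6\le C\e^{2/3}\|\nabla v\|$. It remains to use $\|Mv\|_3^3\le\|v\|_1\|Mv\|_\infty^2$ and $\|v^\perp\|_3^3\le\|v\|\,\|v^\perp\|^{1/2}\|v^\perp\|_6^{3/2}$.

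(b) The first bound is the standard consequence of the Sobolev inequality in (a), see \cite[Section 2.4]{Da}. For the second we use Bernstein's method. Extend $g$ evenly and $u=e^{-tA}f$ oddly across the ends. This gives a Neumann problem in a periodic $C^{2,1}$ tube, whose second fundamental form satisfies ${\rm II}\ge-C\e$. On the wall, therefore,
\[\partial_{\bf n}|\nabla u|^2=-2\,{\rm II}(\nabla u,\nabla u)\le C\e|\nabla u|^2.\]
Let $\zeta=1-C_0\varrho^2$. For $C_0$ large and $\e_0$ small, we have $\zeta\ge1/2$, $\partial_{\bf n}(\zeta|\nabla u|^2)\le0$, and
\[(\partial_t-\Delta)(\zeta|\nabla u|^2)=-2\zeta|D^2u|^2-4D^2u(\nabla\zeta,\nabla u)-|\nabla u|^2\Delta\zeta\le C|\nabla u|^2.\]
So $t\zeta|\nabla u|^2+C_1u^2$ is a subsolution for $t\le1$ if $C_1$ is large, and the maximum principle gives the bound. For $\e=0$ take $\zeta=1$ and use that $(h'/h)'$ is bounded. By the first two bounds and the Poincar\'e inequality, $e^{-tA}:L^\infty\to W^{1,\infty}$ decays exponentially for $t\ge1$. Integration in $t$ gives the third bound.

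(c) The integral equals $\int_0^1g_\e^2\big(h^{-1}(hF)'Mv+FM(v_X)\big)dx$. Integrate the first term by parts, and use \eqref{mean} and $\|g_\e^2/h-1\|_{C^1}\le C\omega_\e$.
\end{proof}

\begin{lem}\label{loc}
Nonnegative $L^\infty$ data determine a unique solution. It is positive for $t>0$, and it continues as long as it stays bounded. If $\|c\|_\infty\le R$ on $[t-1,t]$, then
\[\|\nabla c(t)\|_\infty+\|\Delta c(t)\|\le C_R.\]
\end{lem}

\begin{proof}
The functions $u_i=c_i-\Gamma_i$ solve
\[D_i^{-1}\partial_tu_i+Au_i=\Delta\Gamma_i+z_i\nabla\Phi\cdot\nabla c_i-\lambda z_i(\rho+Q)c_i,\]
and $\|\nabla\Phi\|_\infty\le C(1+\|c\|_\infty)$. By Lemma \ref{lin}(b), Duhamel's formula is a contraction in the norm $\sup_t(\|u\|_\infty+t^{1/2}\|\nabla u\|_\infty)$, on a time interval depending only on $\|c(0)\|_\infty$. This gives existence and the gradient bound. Positivity follows from the maximum principle.

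The difference $w$ of two solutions bounded by $R$ satisfies $\frac d{dt}\sum\|w_i\|^2/D_i\le C_R\|w\|^2$, which gives uniqueness. Applied to time translates, it also gives $\|\partial_tc(t)\|\le C_R\|\partial_tc(s)\|$ for $t-\frac12\le s\le t$. On this interval the right-hand side of the equation is bounded, so testing with $\partial_tu_i$ bounds $\int\|\partial_tc\|^2ds$. Hence $\|\partial_tc(t)\|$, and with it $\|\Delta c(t)\|$, is at most $C_R$.
\end{proof}

\subsection{Uniform estimates}

Let $\mu_i=\ln c_i+z_i\Phi$ and
\begin{gather*}
\mathcal E=\sum_i\int\Big(c_i\ln\frac{c_i}{\Gamma_i}-c_i+\Gamma_i\Big)+\frac1{2\lambda}\|\nabla(\Phi-\Gamma_0)\|^2,\\
\cG=\sum_i\|\nabla\sqrt{c_i}\|^2+\int|\rho||\nabla\Phi|^2+\|\rho\|^2 .
\end{gather*}
The balance \eqref{free} below for $\mathcal E$ is known, see \cite[Section 3]{CIL1}. Its source term is linear in the total mass, and the dissipation alone does not absorb it. We cancel it by adding a weighted mass. Let $\eta=A^{-1}1\ge0$.

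\begin{lem}\label{diss}
For a suitable $C_1$, the functional $\cF=\mathcal E+C_1\sum_iD_i^{-1}\int\eta c_i$ satisfies
\[\cF'+\kappa\cG\le C,\qquad \|c\|_1\le C(1+\cF),\qquad \sqrt{\cF}\le C(1+\|c\|)\le C(1+\cG).\]
\end{lem}

\begin{proof}
Test the $i$-th equation with $\mu_i-\ln\Gamma_i-z_i\Gamma_0\in V$ and sum. This gives
\[\mathcal E'\le-\kappa\sum_i\int c_i|\nabla\mu_i|^2+C\|c\|_1.\]
We have
\[\sum_i\int c_i|\nabla\mu_i|^2=4\sum_i\|\nabla\sqrt{c_i}\|^2+\int\sum_iz_i^2c_i|\nabla\Phi|^2+2\int\nabla\rho\cdot\nabla\Phi .\]
Put $\bar\rho=\sum z_i\Gamma_i$. Since $\|\nabla\Phi\|\le C(1+\|\rho\|)$,
\[\int\nabla\rho\cdot\nabla\Phi=\lambda\int(\rho-\bar\rho)(\rho+Q)+\int\nabla\bar\rho\cdot\nabla\Phi\ge\frac\lambda2\|\rho\|^2-C.\]
Also $|\rho|\le C\sum z_i^2c_i$. Therefore
\begin{equation}\label{free}
\mathcal E'+\kappa\cG\le C(1+\|c\|_1).
\end{equation}
Next, with $S=\sum c_i$,
\begin{equation}\label{sum}
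\partial_t\sum_i c_i/D_i=\Delta S+\nabla\cdot(\rho\nabla\Phi).
\end{equation}
Test this with $\eta$. We have $\int\nabla S\cdot\nabla\eta\ge\int S-C$ and $|\nabla\eta|\le C$. Moreover,
\[\int|\rho||\nabla\Phi|\le\Big(\int|\rho||\nabla\Phi|^2\Big)^{1/2}\|\rho\|_1^{1/2}\le C\cG^{3/4}.\]
Hence
\[\frac d{dt}\sum_iD_i^{-1}\int\eta c_i\le-\int S+C+C\cG^{3/4}.\]
Adding a large multiple of this to \eqref{free} and applying Young's inequality proves the first claim. The other claims follow from the definition of $\cF$ and from $\|c_i\|\le C\|\sqrt{c_i}\|_6^2\le C(1+\cG)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}(i), (ii).}
By Lemma \ref{diss}, $\cF'\le C-\kappa\sqrt\cF$. Thus, while the solution exists, $\cF(t)\le\max(\cF(0),C)$. Also, with $T_0=C(1+\|c(0)\|)$,
\begin{equation}\label{abs}
\cF(t)+\int_t^{t+1}\cG\,ds\le C\qquad\text{for }t\ge T_0.
\end{equation}

We now use the thinness of the domain, in the spirit of \cite{RS}. Test the $i$-th equation with $u_i=c_i-\Gamma_i$, and note that $\int u_i\nabla u_i\cdot\nabla\Phi=\frac\lambda2\int(\rho+Q)u_i^2$. For $y=\sum\|u_i\|^2/D_i$ we obtain $y'+\|\nabla u\|^2\le C(1+\|u\|_3^3)$. By \eqref{cubic},
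\begin{equation}\label{y}
y'+\kappa y\le C(1+\cF)^5\qquad\text{whenever }y\le\kappa\e^{-3}.
\end{equation}
If $\|c(0)\|\le\e^{-1/4}$, then $\cF\le C\e^{-1/2}$. For small $\e$, \eqref{y} then keeps $y\le C\e^{-5/2}<\kappa\e^{-3}$. If $\e=0$, \eqref{y} holds without restriction. For a solution of any size, \eqref{abs} provides a time in $[T_0,T_0+1]$ at which $\cG\le C$, and hence $y\le C$. For small $\e$, \eqref{y} keeps $y\le C$ from then on.

To pass from $L^2$ to $L^\infty$, suppose that $1+\|c\|\le B$ on a time interval. Let $v=(c_i-\max(l_i,r_i))_+$ and $w=v^{p/2}$, $p\ge2$. Test with $v^{p-1}$, and integrate the drift term by parts using Poisson's equation:
\[D_i^{-1}\frac d{dt}\|w\|^2+2\|\nabla w\|^2\le CpB(1+\|w\|_4^2)\le\|\nabla w\|^2+C(pB)^4(1+\|w\|^2).\]
The Moser-Alikakos iteration \cite{Ali}, with the uniform Sobolev inequality of Lemma \ref{lin}, now bounds $\|v\|_\infty$ in terms of $B$ and a lower bound for the elapsed time. This proves (i), with $T=T_0+2$.

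By (i), bounded complete solutions are bounded by $R_0$. Let $c^k$ be global solutions with data bounded in $L^2$, and let $t_k\to\infty$. By (i) and Lemma \ref{loc}, a subsequence of $c^k(t_k+\cdot)$ converges, at each time, uniformly and in $H^1$ to a bounded complete solution. The same holds for any sequence of bounded complete solutions. This proves (ii). \qed

\subsection{Passage to the limit}

\begin{lem}\label{comp}
Let $c$ and $\hat c$ be solutions on $\Omega_\e$ and $\Omega_0$, both bounded by $R$ on $[0,T]$. Then $w=c-\hat c$ satisfies
\[\|w(T)\|^2+\int_0^T\|\nabla w\|^2dt\le C_{R,T}\big(\|w(0)\|^2+\omega_\e^2\big).\]
\end{lem}

\begin{proof}
Lemma \ref{lin}(c) with $F=\hat\Phi_x$ gives $\|\nabla(\Phi-\hat\Phi)\|\le C_R(\|w\|+\omega_\e)$. The same bound follows for $\|c_i\nabla\Phi-\hat c_i\nabla\hat\Phi\|$. Apply Lemma \ref{lin}(c) again, with $F=\partial_x\hat c_i+z_i\hat c_i\hat\Phi_x$ and $v=w_i$, to get
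\[\frac d{dt}\sum_i\|w_i\|^2/D_i+\|\nabla w\|^2\le C_R\|w\|^2+C_R\,\omega_\e^2(1+\|\hat c_x\|^2).\]
Since $\int_0^T\|\hat c_x\|^2dt\le C_{R,T}$ by the energy estimate, Gronwall's lemma applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}(iii).}
Fix $T>0$ and write $w\in\cA_\e$ as $w=c(T)$ with $c(0)\in\cA_\e$. Let $\hat c$ solve \eqref{lim} with $\hat c(0)=Mc(0)$. It is bounded in terms of $R_0$ by the estimates above, and $\|c(0)-\hat c(0)\|\le C\e$ by Lemma \ref{loc}. Hence
\[{\rm dist}_{L^2}(w,\cA_0)\le C_T\,\omega_\e+{\rm dist}_{L^2}(\hat c(T),\cA_0).\]
By (ii), the last term tends to zero as $T\to\infty$, uniformly in $w$ and $\e$. This proves the claim in $L^2$. For $w^0\in\cA_0$ and $v=w-w^0$, integration by parts and Lemmas \ref{lin}(c) and \ref{loc} give $\|\nabla v\|^2\le C\|v\|+C\omega_\e\|\nabla v\|$. The claim in $H^1$ follows. \qed

\section{Global stability for large Debye number}

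From now on we assume \eqref{two} and write $p=\alpha c_1$, $n=\beta c_2$. Let $m_-$ and $m_+$ be the smallest and the largest of the four end values of $p$ and $n$. Set
\[\cB=\{m_-\le p,n\le m_+\},\qquad\cB'=\{m_-/2\le p,n\le2m_+\}.\]

\subsection{Estimates of steady-states}

The first lemma is essentially known \cite{CIL2,GG}.

\begin{lem}\label{box}
Let $\lambda>0$ and $0\le\e\le\e_0$. The sets $\cB$ and $\cB'$ are positively invariant, and every solution is global and enters $\cB'$. Moreover, $\cA_\e\subset\cB$, and $\cB$ contains a steady-state.
\end{lem}

\begin{proof}
The equations read
\begin{align*}
p_t&=D_1(\Delta p+\alpha\nabla\Phi\cdot\nabla p)+\lambda\alpha D_1p\,(n-p),\\
n_t&=D_2(\Delta n-\beta\nabla\Phi\cdot\nabla n)+\lambda\beta D_2n\,(p-n).
\end{align*}
View them as a linear cooperative system with coefficients $\lambda\alpha D_1p$ and $\lambda\beta D_2n$. Constant pairs $(k,k)$ solve this system. So $\{k_-\le p,n\le k_+\}$ is positively invariant whenever $0\le k_-\le m_-$ and $k_+\ge m_+$, and all solutions are global and bounded.

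Suppose that a bounded complete solution has $\sup\max(p,n)>m_+$. Passing to a limit of time translates, we may assume that the supremum is attained, say by $p$. By the strong maximum principle and Hopf's lemma, $p$ is constant at earlier times, contrary to its end values. The lower bound is proved in the same way. Thus $\cA_\e\subset\cB$, and every solution enters $\cB'$ because its $\omega$-limit set lies in $\cA_\e$. Finally, Schauder's theorem gives a solution of period $1/j$ in $\cB$ for each $j$, and a limit of these is stationary.
\end{proof}

Fix a steady-state $c^*\in\cB$. In the rest of this section $\lambda\ge1$, and \emph{$C$ and $\kappa$ are independent of $\lambda$}.

\begin{lem}\label{mult}
For bounded $v\in V$ and $0<\theta\le1$ with $\e\le\theta$,
\begin{gather}
\|v\nabla\mu_i^*\|^2\le C\big(\theta\|\nabla v\|^2+\theta^{-1}\|v\|^2\big),\label{m1}\\
\|v\nabla\Phi^*\|^2+\lambda\|v\rho^*\|^2\le C\|\nabla v\|^2.\label{m2}
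\end{gather}
\end{lem}

\begin{proof}
The equation $\nabla\cdot(c_i^*\nabla\mu_i^*)=0$ is uniformly elliptic, and the end values of $\mu^*_i$ are constants independent of $\lambda$. Hence $\|\nabla\mu_i^*\|\le C$. On each cell of length about $\e$, apply the De Giorgi-Moser local bound \cite[Chapter 8]{GT} (after reflection at the boundary) and Poincar\'e's inequality. They bound the oscillation of $\mu_i^*$ on the cell by $C\e^{1/2}$ times the $L^2$ norm of $\nabla\mu_i^*$ on the cell and its neighbors. By summation and the Cauchy-Schwarz inequality, the oscillation on any portion of the channel of length $2\theta$ is at most $C\theta^{1/2}$. For $\e=0$ this is immediate.

Take functions $\zeta_j(X)$ supported in such portions, with $\sum\zeta_j^2=1$ and $\sum|\zeta_j'|^2\le C\theta^{-2}$. Let $k_j$ be a value of $\mu_i^*$ on the support of $\zeta_j$. Testing with $\zeta_j^2v^2(\mu_i^*-k_j)$ gives $\|\zeta_jv\nabla\mu_i^*\|^2\le C\theta\|\nabla(\zeta_jv)\|^2$. Summation over $j$ proves \eqref{m1}.

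The function $\xi^*=\ln(p^*/n^*)$ is bounded and satisfies
\[\rho^*\xi^*\ge\kappa(\rho^*)^2,\qquad\nabla\xi^*=\nabla(\mu_1^*-\mu_2^*)-(\alpha+\beta)\nabla\Phi^*.\]
Testing Poisson's equation with $v^2\xi^*$, we find
\[(\alpha+\beta)\|v\nabla\Phi^*\|^2+\kappa\lambda\|v\rho^*\|^2\le\|v\nabla\Phi^*\|\big(\|v\nabla(\mu_1^*-\mu_2^*)\|+C\|\nabla v\|\big).\]
Now \eqref{m2} follows from \eqref{m1} with $\theta=1$.
\end{proof}

\subsection{A Lyapunov functional}

For a solution $c$ in $\cB'$, let $\tilde c=c-c^*$, $\tilde\rho=\rho-\rho^*$, $\psi=\Phi-\Phi^*$, and
\[q_i=\ln(c_i/c_i^*),\qquad w_i=\mu_i-\mu_i^*=q_i+z_i\psi,\qquad\cD=\|\nabla w_1\|^2+\|\nabla w_2\|^2.\]
The functions $\psi,q_i,w_i$ belong to $V$, and $\kappa|q_i|\le|\tilde c_i|\le C|q_i|\le C$.

\begin{lem}\label{coer}
$\|\nabla\psi\|^2+\|\nabla q\|^2+\|\tilde c\|^2+\lambda\|\tilde\rho\|^2\le C\cD$.
\end{lem}

\begin{proof}
Put
\[\xi=q_1-q_2=w_1-w_2-(\alpha+\beta)\psi,\qquad
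\bar q=\frac{\beta q_1+\alpha q_2}{\alpha+\beta}=\frac{\beta w_1+\alpha w_2}{\alpha+\beta}.\]
Both $q_1-\bar q$ and $\bar q-q_2$ are positive multiples of $\xi$. Therefore
\[\tilde\rho=p^*(e^{q_1}-e^{\bar q})+n^*(e^{\bar q}-e^{q_2})+\rho^*(e^{\bar q}-1)=k\xi+\rho^*(e^{\bar q}-1),\]
where the function $k$ satisfies $\kappa\le k\le C$. Testing $-\Delta\psi=\lambda\tilde\rho$ with $\xi$ gives
\[\|\nabla\psi\|^2+\lambda\|\xi\|^2\le C\cD+C\lambda\|\rho^*\bar q\|^2.\]
By \eqref{m2}, $\lambda\|\rho^*\bar q\|^2\le C\|\nabla\bar q\|^2\le C\cD$. All four bounds follow.
\end{proof}

The relative free energy
\[\mathcal H=\sum_i\int(c_iq_i-\tilde c_i)+\frac1{2\lambda}\|\nabla\psi\|^2\]
need not decrease when the currents are large. We correct it by the $H^{-1}$ norm of a weighted sum of the species, a device familiar from the duality method for reaction-diffusion systems \cite{PS}. Let $f=\tilde c_1/D_1+\tilde c_2/D_2$ and $W=A^{-1}f$.

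\begin{lem}\label{lyap}
There are $C_2,\lambda_0,\e_2,\gamma>0$ such that $\mathcal K=\mathcal H+C_2\|\nabla W\|^2$ satisfies $\mathcal K'\le-2\gamma\mathcal K$ for $\lambda\ge\lambda_0$ and $0\le\e\le\e_2$.
\end{lem}

\begin{proof}
We have
\[\mathcal H'=-\sum_iD_i\int(c_i\nabla w_i+\tilde c_i\nabla\mu_i^*)\cdot\nabla w_i\le-\kappa\cD+C\sum_i\|q_i\nabla\mu_i^*\|^2.\]
Use \eqref{m1} and Lemma \ref{coer}, fix $\theta$ small, and let $\e_2=\min(\e_0,\theta)$. Then
\begin{equation}\label{H}
\mathcal H'\le-\kappa\cD+C\|\tilde c\|^2.
\end{equation}
By \eqref{sum},
\[\frac12\frac d{dt}\|\nabla W\|^2=-\int f(\tilde c_1+\tilde c_2)-\int\tilde\rho\,\nabla\psi\cdot\nabla W-\int R\cdot\nabla W,\qquad R=\rho^*\nabla\psi+\tilde\rho\,\nabla\Phi^*.\]
The quadratic form $f(\tilde c_1+\tilde c_2)$ is positive definite on the line $\tilde\rho=0$. It is therefore at least $\kappa|\tilde c|^2-C\tilde\rho^2$. Since $\|\nabla W\|_\infty\le C$, the second integral is bounded by $C\lambda^{-1/2}\cD$.

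For the third integral let $d=X(1-X)$. Apply \eqref{m2} with $v=q_i$ and with $v=d$, together with Lemma \ref{coer}. This gives $\|R\|\le C\cD^{1/2}$ and
\[\|dR\|_1\le\|d\rho^*\|\,\|\nabla\psi\|+\|\tilde\rho\|\,\|d\nabla\Phi^*\|\le C\lambda^{-1/2}\cD^{1/2}.\]
Splitting the domain at $d=\lambda^{-1/3}$, we obtain $\|R\|_1\le C\lambda^{-1/6}\cD^{1/2}$. For $0<s\le1$, the spectral theorem and Lemma \ref{lin}(b) give
\[\|\nabla(W-e^{-sA}W)\|\le s^{1/2}\|f\|,\qquad\|\nabla e^{-sA}W\|_\infty\le Cs^{-3/4}\|f\|.\]
With $s=\lambda^{-1/9}$ it follows that $|\int R\cdot\nabla W|\le C\lambda^{-1/18}\cD$. Altogether,
\[\frac d{dt}\|\nabla W\|^2\le-\kappa\|\tilde c\|^2+C\lambda^{-1/18}\cD.\]
Choose $C_2$ to absorb the last term of \eqref{H}, and then choose $\lambda_0$ large. We get $\mathcal K'\le-\kappa\cD$, while $\mathcal K\le C\cD$ by Lemma \ref{coer}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

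By Lemma \ref{lyap}, solutions in $\cB'$ satisfy
\begin{equation}\label{dec}
\|c(t)-c^*\|\le C_\lambda e^{-\gamma t}\|c(0)-c^*\|.
\end{equation}
With Lemma \ref{box}, this proves uniqueness, global exponential stability and $\cA_\e=\{c^\e\}$.

Let $\hat c$ solve \eqref{lim} with $\hat c(0)=Mc^\e\in\cB$. Since $\|c^\e-Mc^\e\|\le C_\lambda\e$, Lemma \ref{comp} and \eqref{dec} give
\[\|c^\e-c^0\|\le\|c^\e-\hat c(T)\|+\|\hat c(T)-c^0\|\le C_{\lambda,T}\,\omega_\e+C_\lambda e^{-\gamma T}\|c^\e-c^0\|.\]
For a fixed large $T$ this yields $\|c^\e-c^0\|\le C_\lambda\omega_\e$. Lemma \ref{comp}, applied to the two steady-states, gives the same bound in $H^1$.

For the lower bound choose $\zeta\in C_c^\infty(0,1)$ with $k:=\int_0^1\zeta g_0^3g_0'(c_i^0)'dx\ne0$, and let $v=\zeta(X)(\varrho^2-g^2/2)$. Then $Mv=0$, $M(v_X)=-\zeta gg'$, and $v,v_X=O(\e^2)$. By the equation and the convergence just proved, $\Delta c_i^\e$ differs from a function of $X$ by $o(1)$ in $L^2$. Hence $\int\nabla c_i^\e\cdot\nabla v=o(\e^2)$, that is,
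\[2\int\zeta\,(Y\partial_Yc_i^\e+Z\partial_Zc_i^\e)=\e^2(k+o(1)).\]
Since $c^0$ depends only on $X$, the left-hand side is at most $C\e\|\nabla(c_i^\e-c_i^0)\|$ in absolute value. \qed

\section{Channels with several chambers}

The substitution $(c,l,r,\lambda)\mapsto(\theta c,\theta l,\theta r,\lambda/\theta)$ leaves the problem unchanged. It is therefore enough to prove Theorems \ref{T3} and \ref{T4} for some $\lambda$.

\subsection{Reduction to a chain}

Let $E=-h\Phi_x$, $a=1/h$, $b=\lambda h$, $d_1=\alpha D_1$ and $d_2=\beta D_2$. A dot denotes the derivative in $\tau=\lambda t$. With fluxes $J$ and $K$, system \eqref{lim} becomes
\begin{gather}
p_x=\alpha a(Ep-J),\qquad n_x=\beta a(K-En),\qquad E_x=b(p-n),\label{ode}\\
b\dot p=-d_1J_x,\qquad b\dot n=d_2K_x,\qquad\int_0^1aE\,dx=\phi_0.\label{evo}
\end{gather}
Divide $[0,1]$ into $2q-1$ intervals of length $\ell=1/(2q-1)$, called alternately necks and chambers. Given positive numbers $L_1,\dots,L_q$ and $C_1,\dots,C_{q-1}$, put $h=\ell/L_k$ on the $k$-th neck and $h=C_k/(\lambda\ell)$ on the $k$-th chamber. Then smooth the jumps with a mollifier of width $\lambda$. As $\lambda\to0$, the pair $(a,b)$ converges, boundedly and in $L^1$, to $(L_k/\ell,0)$ on the necks and to $(0,C_k/\ell)$ on the chambers.

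In the limit, $E,J,K$ are constant on each neck and $p,n$ are constant on each chamber. Solving \eqref{ode} on a neck gives the constant field formulas of Goldman \cite{Go}. In terms of the positive, strictly increasing function $B_L(E)=E/(1-e^{-LE})$, we arrive at the \emph{chain}
\begin{equation}\label{chain}
\begin{gathered}
J_k=B_{\alpha L_k}(E_k)p_{k-1}-B_{\alpha L_k}(-E_k)p_k,\qquad
K_k=B_{\beta L_k}(E_k)n_k-B_{\beta L_k}(-E_k)n_{k-1},\\
E_{k+1}-E_k=C_k(p_k-n_k),\quad C_k\dot p_k=d_1(J_k-J_{k+1}),\quad C_k\dot n_k=d_2(K_{k+1}-K_k).
\end{gathered}
\end{equation}
Here $(p_0,n_0)$ and $(p_q,n_q)$ are the end values. The \emph{voltage} is $U=\sum L_kE_k$. The \emph{current} $I=\dot E_k+d_1J_k+d_2K_k$ does not depend on $k$.

At a steady-state, $J_k=J$ and $K_k=K$ for all $k$. We prescribe $u=E_q$ instead of the voltage, and call a steady-state \emph{regular} if the Jacobian of the steady equations with respect to the other unknowns is invertible.

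\begin{lem}\label{red}
(a) A branch of regular steady-states of \eqref{chain}, parametrized by $u$ in a compact interval, is the uniform limit as $\lambda\to0$ of smooth branches of steady-states of \eqref{lim}. Their voltages $\phi_0=U_\lambda(u)$ converge uniformly to $U(u)$. These steady-states depend continuously on the $L_k$, and they are nondegenerate where $U_\lambda'(u)\ne0$.

(b) Take complete solutions in $\cB$ of \eqref{ode}--\eqref{evo}, with $\lambda\to0$, fixed boundary data, and the $L_k$ tending to positive limits. Along a subsequence, their averages over the chambers converge locally uniformly in $\tau$ to a complete solution of \eqref{chain} in $\cB$ with $U=\phi_0$.
\end{lem}

\begin{proof}
(a) Integrate \eqref{ode} from $x=1$ to $x=0$, with $E(1)=u$ and constant $J,K$. The shooting map $(u,J,K)\mapsto(p(0),n(0),\int aE)$ depends continuously, in $C^1_{\rm loc}$, on $(a,b)\in L^1$. For the limiting coefficients, regularity means that $\partial(p(0),n(0))/\partial(J,K)$ is invertible. The implicit function theorem gives the branch. The full shooting map has an invertible derivative when $U_\lambda'\ne0$, so the linearized boundary value problem then has only the zero solution. The concentrations are positive because $pe^{\alpha\Phi}$ and $ne^{-\beta\Phi}$ are monotone.

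(b) Since $E_x$ is bounded and $\int aE=\phi_0$, the field $E$ is bounded. Let $\Gamma$ be the affine function of $\int_0^xa$ with the same end values as $p$. Testing \eqref{evo} with $p-\Gamma$ gives $\int_\tau^{\tau+1}\!\int_0^1aJ^2\le C$. By \eqref{ode}, $p_x$ is bounded in $L^2$ locally in time, and its weak limit vanishes on the chambers.

Let $\zeta_k(x)$ be a cutoff equal to $1$ near the $k$-th chamber, with $\zeta_k'$ supported inside the two adjacent necks. Then $\frac d{d\tau}\int\zeta_kbp\,dx=d_1\int J\zeta_k'\,dx$. So the functions $\int\zeta_kbp\,dx$ are equicontinuous, and they differ by $o(1)$ from $C_k$ times the chamber average of $p$. The same holds for $n$. Along a subsequence the averages thus converge locally uniformly. By the equations for $E$, so does $E$ on each neck. The weak limits of $J$ and $K$ are independent of $x$ on each neck, since $b\to0$ there. Passing to the limit in \eqref{ode} and in the identities for $\int\zeta_kbp$ and $\int\zeta_kbn$ gives \eqref{chain}.
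\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{many}

\emph{Step 1: an explicit branch.} Let $m\ge5$ and $q=m+2$. Fix positive numbers $\ell_1,\dots,\ell_{m+1}$ and $\gamma_1,\dots,\gamma_{m-1}$. For small $\delta>0$ set $\gamma_m=1$, $\gamma_{m+1}=\delta$ and
\[\sigma_k=\delta^{3+2(m-k)}\quad(k\le m),\qquad\sigma_{m+1}=\delta^2,\qquad\sigma_{m+2}=1.\]
Consider the chain with
\[L_k=\frac{\ell_k}{\delta\sigma_k},\quad C_k=\frac{\sigma_{k+1}^2}{\gamma_k}\quad(k\le m+1),\qquad L_q=1,\qquad p_0=n_0=\frac1{\sigma_1},\qquad p_q=n_q=1.\]
Write $E_k=\sigma_ke_k$, $(p_k,n_k)=(\hat p_k,\hat n_k)/\sigma_{k+1}$ and $K=\delta^2\hat K$. For $e_k>0$, the factors $e^{-\alpha\ell_ke_k/\delta}$ and $e^{-\beta\ell_ke_k/\delta}$ vanish to all orders as $\delta\to0$. The rescaled steady equations therefore converge in $C^1_{\rm loc}$ to
\begin{gather*}
\hat p_{k-1}=J/e_k\quad(k\le m+1),\qquad \hat n_k=\hat K/e_k\quad(k\le m+1,\ k\ne m),\qquad\hat n_m=0,\\
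\gamma_ke_{k+1}=\hat p_k-\hat n_k\quad(k\le m),\qquad\hat p_{m+1}=\hat n_{m+1},\\
\hat n_{m+1}=e^{\beta u},\qquad J=B_\alpha(u)\hat p_{m+1}-B_\alpha(-u),
\end{gather*}
where $\hat p_0=1$. For $u>0$ these equations can be solved one at a time:
\begin{equation}\label{br}
\begin{gathered}
J=B_\alpha(u)(e^{\beta u}-e^{-\alpha u}),\qquad e_{m+1}=\sqrt J,\qquad\hat K=e^{\beta u}\sqrt J,\qquad e_1=J,\\
\gamma_ke_{k+1}^2+\hat K\,\frac{e_{k+1}}{e_k}=J,\qquad e_{k+1}>0\qquad(1\le k<m).
\end{gathered}
\end{equation}
Each equation has a nonzero derivative in the unknown that it determines. So, over any compact interval of $u>0$, the chain has a branch of regular steady-states for small $\delta$, and $\delta U\to\sum_{k\le m+1}\ell_ke_k(u)$ uniformly.

The function $J$ is increasing, and $J\sim ue^{\beta u}$ as $u\to\infty$. By \eqref{br}, for $2\le k\le m$,
\begin{equation}\label{tent}
e_k\le\sqrt{J/\gamma_{k-1}},\qquad e_k\le J(J/\hat K)^{k-1}\sim u^{(k+1)/2}e^{(3-k)\beta u/2}.
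\end{equation}
Thus, for $4\le k\le m$, \emph{the field $e_k$ tends to zero as the flux tends to infinity}. Also, $e_k$ depends only on $u$ and $\gamma_1,\dots,\gamma_{k-1}$, and $\sqrt{\gamma_{k-1}}\,e_k\to\sqrt J$ as $\gamma_{k-1}\to\infty$.

\emph{Step 2: an oscillating voltage.} Put $\eta=1/(8m)$, $\gamma_1=\gamma_2=1$ and $v_3=1$. For $k=4,\dots,m$ make the following choices in turn.
\begin{itemize}
\item Take $u_k>v_{k-1}$ with $J(v_{k-1})\le\eta^2J(u_k)$.
\item Take $\gamma_{k-1}$ so large that $\ell_k:=\sqrt{\gamma_{k-1}/J(u_k)}$ satisfies $\ell_ke_k(u_k)>3/4$.
\item Take $v_k>u_k$ with $\ell_ke_k\le\eta$ for $u\ge v_k$.
\end{itemize}
By \eqref{tent}, $\ell_ke_k\le\eta$ for $u\le v_{k-1}$ as well. Choose the four remaining $\ell_k$ so small that $\ell_ke_k\le\eta$ on $[1,v_m]$. Then $\sum\ell_ke_k$ is below $1/4$ at every $v_k$ and above $3/4$ at every $u_k$. By Lemma \ref{red}(a), the same is true of $\delta U_\lambda$ if first $\delta$ and then $\lambda$ is small. By Sard's theorem, $U_\lambda$ has a regular value $\phi_0$ with $1/4<\delta\phi_0<3/4$. This gives at least $2(m-3)$ nondegenerate steady-states of \eqref{lim}, and $m$ is arbitrary.

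\emph{Step 3: three dimensions.} For $c\in C(\overline\Omega_\e)^2$, solve Poisson's equation for $\Phi$. Then solve $\nabla\cdot(e^{-z_i\Phi}\nabla y_i)=0$, with the boundary conditions of $c_ie^{z_i\Phi}$ given by \eqref{bc}, and set $T_\e c=(e^{-z_i\Phi}y_i)_i$. The fixed points of $T_\e$ are the steady-states.

Let $c$ range over a bounded set. Then $y_i$ is bounded and $\Delta y_i=z_i\nabla\Phi\cdot\nabla y_i$. Lemma \ref{lin}(b) gives $\|\nabla v\|_\infty\le C(t^{-1/2}\|v\|_\infty+t^{1/2}\|Av\|_\infty)$ for $t\le1$. Taking $t$ small, we see that $T_\e c$ is bounded in $W^{1,\infty}$, uniformly in $\e$. Lemma \ref{lin}(a) and (c), applied first to $\Phi$ and then to $y_i$, give $\|T_\e c-T_0Mc\|\le C\omega_\e$. Hence $\|T_\e c-T_0Mc\|_\infty\to0$, uniformly on bounded sets.

Let $c^0$ be a nondegenerate steady-state of \eqref{lim}, so that ${\rm Id}-T_0'(c^0)$ is invertible. Applying $M$ and ${\rm Id}-M$ to $c-T_0Mc$ shows that $\|c-c^0\|_\infty\le C\|c-T_0Mc\|_\infty$ in a small ball about $c^0$, whose radius does not depend on $\e$. For small $\e$, the Leray-Schauder degree of ${\rm Id}-T_\e$ on this ball is therefore that of ${\rm Id}-T_0M$. By the reduction property it is $\pm1$. So each of the steady-states of Step 2 persists. \qed

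\subsection{Proof of Theorem \ref{T4}}

We shall make two chambers so large that they govern the dynamics. The rest of the chain is controlled by the following lemma.

\begin{lem}\label{mono}
(a) Let $[\,\cdot\,]$ denote the difference between two positive steady-states of \eqref{chain}, whose end values may differ. If $[p_0],[n_0]\ge0$, $[p_q],[n_q]\le0$ and $[J]\le0\le[K]$, then the two states, including their end values, coincide.

(b) A bounded complete solution of \eqref{chain}, with constant current and with concentrations bounded away from zero, is stationary.
\end{lem}

\begin{proof}
(a) Choose numbers $P_k,N_k$ $(1\le k\le q)$ with $P_{k+1}-P_k=C_k[p_k]$, $N_{k+1}-N_k=C_k[n_k]$ and $P_k-N_k=[E_k]$. By the mean value theorem, for each $k$, $[J]$ is a combination with positive coefficients of $[p_{k-1}]$, $-[p_k]$ and $P_k-N_k$. Likewise, $-[K]$ is such a combination of $[n_{k-1}]$, $-[n_k]$ and $N_k-P_k$. At the largest of the $2q$ numbers $P_k,N_k$, the three corresponding terms are nonnegative, so they vanish. The maximum thus spreads to all the $P_k$ and $N_k$, and all differences are zero.

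(b) Put $P_k=I-d_1J_k$ and $N_k=d_2K_k$. Then $C_k\dot p_k=P_{k+1}-P_k$, $C_k\dot n_k=N_{k+1}-N_k$ and $\dot E_k=P_k-N_k$. Differentiating the flux formulas shows that $\dot P_k$ is a combination of $P_{k\pm1}-P_k$ (where these are defined) and $N_k-P_k$. Similarly, $\dot N_k$ is a combination of $N_{k\pm1}-N_k$ and $P_k-N_k$. All coefficients lie between two positive constants. The time-one maps of this linear system are therefore stochastic matrices with entries bounded below, and they reduce the oscillation of $(P,N)$ by a fixed factor. For a bounded complete solution the oscillation must be zero. Hence $\dot p=\dot n=\dot E=0$.
\end{proof}

\emph{Step 1: an ideal chain.} Take $m=5$ in Step 1 of Section \ref{many}, with $\gamma_1=\gamma_2=1$ and $\ell_k=1$ for $k\ne4$. Put $\gamma_3=\gamma_4=0$ and $\ell_4=\infty$, so that $C_3=C_4=L_4=\infty$. This means that the steady equations for these two chambers and this neck are replaced by
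\begin{equation}\label{ideal}
p_3=n_3,\qquad p_4=n_4,\qquad J=E_4p_3,\qquad K=E_4p_4,\qquad E_4>0.
\end{equation}
They join a left chain (necks 1--3) to a right chain (necks 5--7). The derivation of \eqref{br} and of the second bound in \eqref{tent} is unchanged. We can therefore fix $\delta$ so that this ideal chain has two regular steady-states with
\[0<J'<J'',\qquad E_4'>E_4''>0.\]
Their concentrations are positive because their fluxes $J,K$ are. Fix $s_-\in(E_4'',E_4')$ and $s_+>\max(E_4',J'')$.

For positive steady-states of the ideal chain, $J$ determines $E_4$. Indeed, let $[J]=0$ and, without loss of generality, $[K]\ge0$. If $[p_3]\le0$, Lemma \ref{mono}(a) for the left chain gives $[p_3]=0$, so $[E_4]=0$. If $[p_4]\ge0$, the same lemma for the right chain gives $[K]=[p_4]=0$, so again $[E_4]=0$. In the remaining case, \eqref{ideal} gives $[E_4]<0$ and then $[K]<0$, a contradiction.

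\emph{Step 2: a forbidden level.} For large $\Lambda$ and $s\in[s_-,s_+]$, replace the infinite parameters by
\[C_3=\Lambda^2,\qquad C_4=\Lambda,\qquad L_4=\Lambda/s,\qquad\text{and impose }U=\Lambda.\]
We claim that, for large $\Lambda$ and all such $s$, \emph{no complete solution in $\cB$ has $sp_3(0)=J''$ and $\dot p_3(0)=0$.}

Suppose that such solutions exist with $\Lambda\to\infty$. We may assume that $s$ converges. For each $\Lambda$ the fields are bounded, since their differences and a weighted mean are. To obtain a bound independent of $\Lambda$, put $j_k=d_1J_k+d_2K_k$. In $\cB$,
\[\kappa|E_k|-C\le j_k\,{\rm sgn}\,E_k,\qquad|j_k|\le C(1+|E_k|).\]
The equation $\dot E_k=I-j_k$ then gives $\sup|E_k|\le C(1+\sup|I|)$. On the other hand, $U=\Lambda$ implies
\[I=\frac{\sum L_kj_k}{\sum L_k},\qquad E_4=s-\sum_{k\ne4}\frac{L_k}{L_4}E_k,\]
so that $|I|\le C+C\Lambda^{-1}\max|E_k|$. Thus all fields and fluxes are bounded uniformly in $\Lambda$. It follows that $\dot p_3=O(\Lambda^{-2})$ and $\dot p_4=O(\Lambda^{-1})$, and that the quantities
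\[p_3-n_3,\quad p_4-n_4,\quad E_4-s,\quad J_4-sp_3,\quad K_4-sp_4,\quad I-s(d_1p_3+d_2p_4)\]
tend to zero uniformly in time. Along a subsequence, $sp_3(\Lambda\theta)\to J''$ and $p_4(\Lambda\theta)\to y(\theta)$, locally uniformly in $\theta\in\mathbb R$.

Fix $\theta$, and translate time by $\Lambda\theta$. Any limit of the translates solves the left and the right chain, with constant end values and constant current $d_1J''+d_2sy(\theta)$. It is stationary by Lemma \ref{mono}(b). By Lemma \ref{mono}(a), the flux $J$ of the right chain is a single-valued increasing function $G$ of $y(\theta)$. Indeed, $[y]\ge0$ and $[J]\le0$ force $[K]\ge0$, and then the states coincide. By compactness, $G$ is continuous. Passing to the limit in $C_4\dot p_4=d_1(J_4-J_5)$, we find
\[y'=d_1\big(J''-G(y)\big)\qquad\text{on }\mathbb R.\]
Since $G$ is increasing, $y'(0)\ne0$ would make $y$ unbounded as $\theta\to-\infty$. Hence the right chain carries the flux $J''$ at $\theta=0$. So does the left chain, because $\dot p_3(0)=0$ means $J_3(0)=J_4(0)$. The common current shows that both carry $K=sy(0)$. We have obtained a steady-state of the ideal chain with $J=J''$ and $E_4=s>E_4''$. This contradicts Step 1 and proves the claim.

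\emph{Step 3: a jump of the attractor.} Fix a large $\Lambda$ and put $\phi_0=\Lambda$. Let $h_s$ be the smooth profile associated with the chain of Step 2, and let $\cA_0(s)$ be the attractor of \eqref{lim} for $h=h_s$. Denote by $\langle p\rangle$ the average of $Mp$ over the third chamber, and set
\[F(s)=\min_{\cA_0(s)}s\langle p\rangle.\]
For small $\lambda$, the function $F$ has the following three properties.
\begin{itemize}
\item $F(s)\ne J''$ for all $s\in[s_-,s_+]$. Otherwise Lemma \ref{red}(b) would produce a complete solution of the chain for which $sp_3$ attains its minimum $J''$ at $\tau=0$, contrary to Step 2.
\item $F(s_+)\ge s_+>J''$, because $p\ge1$ in $\cB$.
\item $F(s)<J''$ for some $s$. To see this, continue the regular steady-state with flux $J'$, at fixed $u$, first to finite $\Lambda$ and then, by Lemma \ref{red}(a), to $\lambda>0$. Its voltage is continuous in $s$ and equals $\Lambda(E_4'/s+o(1))$. It therefore equals $\Lambda$ for some $s$ near $E_4'$, and there $s\langle p\rangle$ is near $J'<J''$.
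\end{itemize}
Fix such a $\lambda$. By Lemma \ref{loc}, complete solutions in $\cB$ for $h_{s_j}$, with $s_j\to s$, have a subsequence converging to a complete solution for $h_s$. So the set $\{F\le J''\}$ is closed. Its largest element $s^*$ satisfies $s^*<s_+$ and $F(s^*)<J''$, whereas $F>J''$ on $(s^*,s_+]$.

Take $s_j\downarrow s^*$. Theorem \ref{T1}(iii), applied to the channel $g=\e\sqrt{h_{s_j}}$, gives $\e_j$ such that $s_j\langle p\rangle>J''$ on its attractor at $\e=\e_j$. We may assume that $\e_j\downarrow0$. Choose a continuous function $s(\e)$ with $s(\e_j)=s_j$ and $s(0)=s^*$, and let $g_\e=\sqrt{h_{s(\e)}}$. Then \eqref{G} holds and $g_\e\to g_0$ in $C^\infty$. A point $w\in\cA_0(s^*)$ with $s^*\langle p\rangle<J''$ stays at a positive $L^2$ distance from $\cA_{\e_j}$ as $j\to\infty$. \qed

\end{document}
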